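\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\pd{\partial}
\def\ep{\varepsilon}
\def\Ob{\overline{\Omega}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Kinetic plasma sheaths in a domain with a curved wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Vlasov--Poisson system for ions in front of an absorbing wall, possibly in a constant magnetic field.
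The wall is a bounded smooth graph which the incoming ions meet transversally, and its potential may depend on position and time.
Kinetic sheaths have so far been justified in planar geometry, and their stability has required more than the Bohm criterion.
For small wall potentials we construct a sheath, which is stationary or time-periodic whenever the potential is, and prove that it is locally unique and exponentially stable.
If the incoming distribution is isotropic and decreasing about its mean velocity, the strict kinetic Bohm criterion suffices, however large the curvature of the wall.
This threshold is sharp.
Without a magnetic field, distributions of arbitrary shape are allowed when the Bohm integral is less than $4/(3\sqrt3)$.
Wall potentials of arbitrary size are treated for sufficiently fast ions.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Vlasov--Poisson system, sheath, kinetic Bohm criterion, stationary solution, time-periodic solution, asymptotic stability
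\item[{\it 2020 Mathematics Subject Classification:}] 35Q83; 35B35; 35B10; 82D10
\end{description}

\section{Introduction}

We are concerned with the ions of a collisionless plasma which fills the domain
$\Omega:=\{x=(x_1,x')\in\R^3: x_1>M(x')\}$.
They obey the Vlasov--Poisson system
\begin{subequations}\label{vp}
\begin{gather}
\pd_t f+v\cdot\nabla_x f+(\nabla\phi+v\times B)\cdot\nabla_v f=0,\label{vp1}\\
\Delta\phi=\rho-e^{-\phi},\qquad \rho:=\int_{\R^3}f\,dv.\label{vp2}
\end{gather}
Here $f(t,x,v)$ is the velocity distribution of the ions, $-\phi(t,x)$ is the electrostatic potential, and $e^{-\phi}$ is the electron density.
The magnetic field $B\in\R^3$ is constant and may vanish.
The function $M\in C^3(\R^2)$ is bounded together with its derivatives up to order three. It need not be small or decay at infinity.
The outer unit normal of the wall $\pd\Omega$ is $n=(-1,\nabla M)/\sqrt{1+|\nabla M|^2}$.
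The wall absorbs the ions and carries a given potential:
\begin{gather}
f=0\quad\text{for $x\in\pd\Omega$, $v\cdot n<0$},\qquad \phi(t,M(x'),x')=\phi_b(t,x').\label{vp3}
\end{gather}
Far from the wall we require, uniformly in the other variables,
\begin{gather}
f(t,x,v)\to F(v),\qquad \phi(t,x)\to0\qquad\text{as $x_1\to\infty$}.\label{vp4}
\end{gather}
\end{subequations}

The end state is assumed to be a neutral equilibrium,
\begin{equation}\label{end}
F\in C^2_c(\R^3),\qquad F\ge0,\qquad \int F\,dv=1,\qquad (v\times B)\cdot\nabla F=0,
\end{equation}
whose ions meet the wall transversally:
\begin{equation}\label{out}
\inf\{v\cdot n(x'):v\in\supp F,\ x'\in\R^2\}>0.
\end{equation}
The central quantity is the Bohm integral
\[
I_F:=\int_{\R^3}\frac{F(v)}{v_1^2}\,dv.
\]
The inequality $I_F\le1$ is the {\it kinetic Bohm criterion} \cite{BT,Ri}.
It expresses that the ions enter the charged layer next to the wall, the {\it sheath}, at least at the ion acoustic speed.

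For fluid models the theory of the sheath is well developed.
Suzuki \cite{Su} and Nishibata, Ohnawa and Suzuki \cite{NOS} proved the existence and stability of planar sheaths for the Euler--Poisson equations.
Suzuki and Takayama \cite{ST1} then showed that Bohm's criterion, together with an outflow condition analogous to \eqref{out}, produces a stable sheath of small amplitude at a wall given by a graph.

The kinetic results concern planar walls.
There the conserved particle energy reduces the stationary problem with $B=0$ to an ordinary differential equation, which was analyzed in \cite{BCD,ST2}.
In particular, \cite{ST2} shows that $I_F\le1$ is necessary for a planar sheath, and that $I_F<1$ is sufficient when the wall potential is small.
Suzuki, Takayama and Zhang \cite{STZ} proved the asymptotic stability of small sheaths on the half-line for a cut-off Maxwellian end state.
They need a further inequality, which they verify when the ions are sufficiently cold or sufficiently fast.
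Badsi \cite{Ba} obtained stability on a bounded interval when the injected distribution is small relative to the exit time.
In other settings, Bostan and Poupaud \cite{BP} constructed small time-periodic weak solutions of boundary value problems, and Kim \cite{Ki} and Jin and Kim \cite{JK} found stable steady states above a flat wall toward which gravity drives the particles.
To our knowledge, neither the existence nor the stability of a kinetic sheath has been proved for a wall without symmetry.

The purpose of this paper is to prove both, down to the Bohm threshold.
The same argument covers an oblique magnetic field and the oscillating wall potentials of radio-frequency discharges.
In none of these situations does the particle energy determine the distribution.

\subsection{Notation}\label{ssN}

By \eqref{out} we can fix $d,\nu>0$ such that, with $\cV_k:=\{v:\dist(v,\supp F)\le kd\}$,
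\begin{equation}\label{nu}
-v_1+v'\cdot\nabla M(x')\ge\nu\qquad\text{for $v\in\cV_4$, $x'\in\R^2$}.
\end{equation}
The letter $J$ stands for either of the intervals $\R$ and $[0,\infty)$.
Given a weight exponent $\beta$, we put
\[
|h|_s:=\|e^{\beta x_1}h\|_{C^s},\qquad |h|_{s,J}:=\sup_{t\in J}|h(t)|_s,\qquad
[\phi_b]:=\sup_{t\in\R}\|\phi_b(t)\|_{C^{5/2}(\R^2)}.
\]
Here $C^s$ is the uniform H\"older norm on $\Ob$, or on $\Ob\times\R^3$ if $h$ depends on $v$.
The function $\phi_b$ is always continuous on $\R\times\R^2$.
For $s=1/2$ and $s=5/2$, $Y^s(J)$ is the Banach space of continuous functions on $J\times\Ob$ with finite norm $|\cdot|_{s,J}$.
By interpolation, elements of $Y^{5/2}(J)$ have jointly continuous $x$-derivatives up to order two.
The subspace $Y_0^{5/2}(J)$ consists of those which vanish on the wall.

With $w:=e^{2\beta x_1}$, we write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\R\times\Omega,w\,dt\,dx)$, and $\|\psi\|_H^2:=\|\psi\|^2+\|\nabla\psi\|^2$.
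The spaces $L^2_\beta$ and $H^2_\beta$ are the Lebesgue and Sobolev spaces on $\Omega$ with the measure $w\,dx$, and $\mathcal D_\beta$ is the subspace of $H^2_\beta$ with zero trace.
We write $a\lesssim b$ if $a\le Cb$ with a constant independent of $t$, of the unknowns and of the size of the small data.

A {\it solution} on $J$ is a classical one: $f$ is of class $C^1$, and $\phi,\nabla\phi,\nabla^2\phi$ are continuous, up to the boundary.
On bounded time intervals these four functions, as well as the velocity support of $f$, are required to be bounded.
A solution on $\R$ is called {\it entire}.

\subsection{Main results}

For small wall potentials we assume one of the following conditions.
\begin{description}
\item[(H1)] $F(v)=G(|v-u|^2/2)$ with a nonincreasing $G\in C^2([0,\infty))$ and $u\times B=0$, and $I_F<1$.
\item[(H2)] $I_F<\kappa$, where $\kappa:=4/(3\sqrt3)$ if $B=0$, and $\kappa:=1/2$ otherwise.
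\end{description}
The first theorem provides the sheath.

\begin{theorem}\label{th1}
Let \eqref{end}, \eqref{out}, and either {\rm(H1)} or {\rm(H2)} hold.
There are positive constants $\beta<1$, $\ep_0$ and $C_0$ such that, if $[\phi_b]\le\ep_0$, problem \eqref{vp} has an entire solution $(f^*,\phi^*)$ with $f^*\ge0$, $f^*=0$ for $v\notin\cV_1$, and
\begin{equation}\label{bd}
|f^*-F|_{1,\R}+|\phi^*|_{5/2,\R}\le C_0[\phi_b].
\end{equation}
It is the only entire solution such that $|\phi|_{5/2,\R}\le C_0\ep_0$ and $f=0$ for $v\notin\cV_3$.
\end{theorem}

\begin{corollary}\label{cor}
If $\phi_b$ is independent of $t$, then $(f^*,\phi^*)$ is stationary.
If $\phi_b$ is periodic in $t$, then $(f^*,\phi^*)$ is periodic with the same period.
\end{corollary}

The second theorem gives its stability.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1} there are $\ep_1,\zeta,C>0$ with the following property.
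Let $0\le f_0\in C^1(\Ob\times\R^3)$ vanish for $v\notin\cV_1$, and let $|f_0-f^*(0)|_1+[\phi_b]\le\ep_1$.
Then problem \eqref{vp} has a unique solution $(f,\phi)$ on $[0,\infty)$ with $f(0)=f_0$, and
\begin{equation}\label{decay}
|(f-f^*)(t)|_0+|(\phi-\phi^*)(t)|_{3/2}\le Ce^{-\zeta t}|f_0-f^*(0)|_0\qquad\text{for $t\ge0$}.
\end{equation}
\end{theorem}

For fast ions the wall potential need not be small.

\begin{theorem}\label{th3}
Let $F_0$ satisfy \eqref{end}, and let $\omega$ be a unit vector with $\omega\times B=0$ and $\inf\omega\cdot n>0$.
For every $R\ge1$ there are positive constants $\beta,\lambda_0,\ep_1,C_0,C$ such that the following holds for $F=F_0(\cdot-\lambda\omega)$ with $\lambda\ge\lambda_0$, for $d=1$, and for $[\phi_b]\le R$.
There is exactly one entire solution $(f^*,\phi^*)$ with $|\phi^*|_{5/2,\R}\le C_0$ and $f^*=0$ for $v\notin\cV_3$.
It is nonnegative, vanishes for $v\notin\cV_1$, and satisfies Corollary \ref{cor}.
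The conclusion of Theorem \ref{th2} holds with $\zeta=1$ for all $0\le f_0\in C^1$ which vanish for $v\notin\cV_1$ and satisfy $|f_0-f^*(0)|_1\le\ep_1$.
\end{theorem}

\begin{remark}
The threshold in (H1) cannot be improved.
Indeed, the classical argument of \cite{Ri,ST2} applies.
Let $B=0$, $M=0$ and $I_F\ge1$, let $\phi_b\ne0$ be a small constant, and suppose that the conclusion of Theorem \ref{th1} holds.
By uniqueness, $\phi$ depends only on $x_1$.
Conservation of $v_1^2/2-\phi$ gives $\rho=\int F|v_1|(v_1^2+2\phi)^{-1/2}dv$, whence $\phi''=(1-I_F)\phi+O(\phi^2)$ and $(\phi')^2\lesssim|\phi|^3$.
Thus $|\phi|\ge c(1+x_1)^{-2}$ with $c>0$, which contradicts \eqref{bd}.
\end{remark}

\begin{remark}
Condition (H1) includes radially cut-off drifting Maxwellians, with no condition on temperature or drift beyond \eqref{out} and $I_F<1$.
Condition (H2) involves no monotonicity or Penrose condition, so it allows multi-stream distributions.
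If $B=0$, every $F$ with $I_F\le1$ satisfies (H2) once its velocities are multiplied by $1.14$.
The wall enters only through \eqref{out} and the size of the constants. It may, for instance, be periodically corrugated.

We do not treat general $F$ with $\kappa\le I_F<1$, the marginal case $I_F=1$, or grazing magnetic fields for which \eqref{out} fails.
Our end states have compact support, unlike those of \cite{STZ}.
A restriction on the support of $f_0$ is natural, since ions moving away from the wall cause instability in exponentially weighted norms \cite{STZ}.
\end{remark}

Let us describe the method.
Exponential weights in $x_1$ turn a supersonic outflow into dissipation.
This technique was used for planar sheaths in \cite{NOS,STZ}, and for fluids in domains bounded by a graph in \cite{ST1,SZ}.
As in \cite{Va,ST1,SZ}, we solve a time-dependent problem and deduce stationarity from uniqueness.
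The main step is a weighted estimate which loses nothing at the Bohm threshold.
We start from the classical energy--Casimir quadratic form \cite{HMRW} in the frame of the beam.
The weight creates a nonlocal term containing $\pd_t\phi$.
We remove it by an adjoint Dirichlet problem, and absorb the resulting wall term by a Rellich identity.
The remaining flux is at most $\sqrt{I_F}$ times the dissipation.
An $L^2$--$L^\infty$ argument in the spirit of \cite{Gu} then yields pointwise estimates, and the nonlinear problem is solved along characteristics.

Section \ref{sec2} rewrites \eqref{vp} as one equation for $\phi$.
Its linear part is inverted in Section \ref{sec3}, and Section \ref{sec4} gives the time-global solvability.
Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec5}, and Theorem \ref{th3} in Section \ref{sec6}.
The appendix collects the elliptic estimates.

\section{Reformulation}\label{sec2}

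Set $Av:=v\times B$.
The rotations $e^{\tau A}$ preserve $F$ and the sets $\cV_k$.
Averaging \eqref{nu} along a line with direction $v'$ and using the boundedness of $M$, we find $-v_1\ge\nu$ on $\cV_4$.
Hence, if $x\in\Ob$ and $V(\cdot)$ is a continuous curve in $\cV_4$, the curve $X(\tau)=x-\int_0^\tau V(s)\,ds$ satisfies
\begin{equation}\label{esc}
X(\tau)\in\Ob,\qquad X_1(\tau)\ge x_1+\nu\tau\qquad\text{for $\tau\ge0$}.
\end{equation}
This applies in particular to the free backward characteristics
\[
V^0:=e^{-\tau A}v,\qquad X^0:=x-S_\tau V^0,\qquad S_\tau:=\int_0^\tau e^{sA}\,ds.
\]
Note that $|S_\tau|\le\tau$.
Also, $\det S_\tau$ equals $\tau^3$ if $B=0$ and $4\tau|B|^{-2}\sin^2(|B|\tau/2)$ otherwise, so its zeros are isolated.

The linear response of the density to a potential $\psi$ is
\begin{align}
K\psi(t,x)&:=-\int_0^\infty\!\!\int\nabla\psi(t-\tau,X^0)\cdot\nabla F(V^0)\,dv\,d\tau\notag\\
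&\phantom{:}=-\int_0^\infty\!\!\int\nabla\psi(t-\tau,x-S_\tau z)\cdot\nabla F(z)\,dz\,d\tau.\label{K}
\end{align}
If $J=[0,\infty)$, we extend $\psi$ by zero to $t<0$; then $K\psi$ also vanishes for $t<0$.
From \eqref{esc} we have
\begin{equation}\label{Kb}
|K\psi(t)|_k\lesssim\int_0^\infty e^{-\beta\nu\tau}|\psi(t-\tau)|_{k+1}\,d\tau,\qquad k=0,1.
\end{equation}
By Minkowski's inequality, also $\|K\psi\|\lesssim\|\nabla\psi\|$.

Put $\cL_\theta:=1-\Delta+\theta K$ for $\theta\in[0,1]$, and $\cL:=\cL_1$.
Lemma \ref{vl} below associates with each small $\phi$ a solution $f[\phi]$ of the Vlasov equation, with density $\rho[\phi]$.
Problem \eqref{vp} then becomes
\begin{equation}\label{red}
\cL\phi=\cN(\phi):=(e^{-\phi}-1+\phi)-(\rho[\phi]-1-K\phi),\qquad \phi|_{\pd\Omega}=\phi_b.
\end{equation}

\section{The linearized problem}\label{sec3}

The aim of this section is the following proposition.

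\begin{proposition}\label{lin}
Under the assumptions of Theorem \ref{th1} there are $\beta\in(0,3/4]$ and $\zeta\in(0,\beta\nu/2]$ such that the following hold.
\begin{enumerate}
\item[{\rm(i)}] For $\psi\in Y_0^{5/2}(J)$, $\theta\in[0,1]$ and $t_0\in J$,
\[
\sup_{t\in J}e^{-\zeta|t-t_0|}|\psi(t)|_{3/2}\lesssim\sup_{t\in J}e^{-\zeta|t-t_0|}|\cL_\theta\psi(t)|_0.
\]
\item[{\rm(ii)}] For $h\in Y^{1/2}(J)$ and $[\phi_b]<\infty$ there is a unique $\psi\in Y^{5/2}(J)$ with $\cL\psi=h$ and $\psi|_{\pd\Omega}=\phi_b$.
It satisfies $|\psi|_{5/2,J}\lesssim|h|_{1/2,J}+[\phi_b]$.
\end{enumerate}
\end{proposition}

\subsection{$L^2$ estimate}

Conditions (H1) and (H2) are used only in the next lemma.

\begin{lemma}\label{L2}
There is $\beta\in(0,3/4]$ such that $\|\psi\|_H\lesssim\|\cL_\theta\psi\|$ for all $\psi\in L^2(\R;\mathcal D_\beta)$, uniformly in $\theta\in[0,1]$.
\end{lemma}

We write $\nabla_w\psi:=w^{-1}\nabla(w\psi)=\nabla\psi+2\beta\psi e_1$.
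If $\psi$ vanishes on the wall, then $\la\pd_1\psi,\psi\ra=-\beta\|\psi\|^2$, and therefore
\begin{equation}\label{id}
\|\nabla_w\psi\|=\|\nabla\psi\|,\quad
\la\nabla\psi,\nabla_w\psi\ra=\|\nabla\psi\|^2-2\beta^2\|\psi\|^2,\quad
\la\dv W,\psi\ra=-\la W,\nabla_w\psi\ra
\end{equation}
for any vector field $W$.

\begin{proof}[Proof of Lemma \ref{L2} under {\rm(H1)}]
Let $0<\beta\le1/2$. Until $\beta$ is fixed at the end, the constants do not depend on it.
Since $\cL_\theta$ commutes with mollification in $t$, we may assume that $\pd_t\psi\in L^2(\R;\mathcal D_\beta)$.
As $u\in\supp F$, we have $U:=-u_1>0$ and $u\cdot n>0$.
Define
\[
\mu(v):=-\theta G'(|v-u|^2/2)\ge0,\qquad
g:=\int_0^\infty(V^0-u)\cdot\nabla\psi(t-\tau,X^0)\,d\tau\quad(v\in\cV_1).
\]
Then $\theta\nabla F=-\mu(v-u)$, and $\mu$ is invariant under $e^{\tau A}$.
By \eqref{esc}, $g$ and its first derivatives are square integrable with the weight $w$. Moreover,
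\begin{equation}\label{g}
(\pd_t+v\cdot\nabla_x+Av\cdot\nabla_v)g=(v-u)\cdot\nabla\psi.
\end{equation}
Put
\[
r:=\int\mu g\,dv=\theta K\psi,\qquad j:=\int(v-u)\mu g\,dv,\qquad
\cG:=\iiint w\mu|v_1|g^2\,dv\,dx\,dt,
\]
and $D:=\pd_t+u\cdot\nabla$.
Since $\int\mu(v-u)\,dv=0$, equation \eqref{g} implies
\begin{equation}\label{cont}
Dr+\dv j=0.
\end{equation}
Using Lemma \ref{ell}(iii), we split $\psi=\chi+\psi_0$, where $\chi$ and $\psi_0$ vanish on the wall and
\[
(1-\Delta)\chi=-r,\qquad(1-\Delta)\psi_0=\cL_\theta\psi.
\]

\medskip\noindent{\it Step 1: a bound for the flux.}
We claim that, for every vector field $W(t,x)$,
\begin{equation}\label{flux}
|\la j,W\ra|\le(UI_F\,\cG)^{1/2}\|W\|.
\end{equation}
Let $q:=\int F|v_1|^{-1}dv$.
For $\xi\in\R^3$, an integration by parts and the symmetry of $F$ in $v_2-u_2$ and $v_3-u_3$ give
\[
\int\frac{\mu\,((v-u)\cdot\xi)^2}{|v_1|}\,dv
=\theta\int F\,\xi\cdot\nabla_v\frac{(v-u)\cdot\xi}{|v_1|}\,dv
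=\theta\bigl(q|\xi|^2+(UI_F-q)\xi_1^2\bigr).
\]
Since $\int F|v_1|\,dv=U$, we have
\[
UI_F-q=\int F\,(U-|v_1|)(v_1^{-2}-U^{-2})\,dv\ge0.
\]
The quadratic form above is thus at most $UI_F|\xi|^2$, and \eqref{flux} follows from Schwarz's inequality.

\medskip\noindent{\it Step 2: the energy inequality.}
Multiply \eqref{g} by $w\mu g$ and integrate.
The wall term is nonnegative by \eqref{out}, so that
\begin{equation}\label{e1}
\beta\cG\le\la j,\nabla\chi\ra+\la j,\nabla\psi_0\ra.
\end{equation}
By \eqref{cont} and $\chi|_{\pd\Omega}=0$,
\[
\la j,\nabla\chi\ra=\la Dr,\chi\ra-2\beta\la j_1,\chi\ra
=-\la r,D\chi\ra+2\beta U\la r,\chi\ra-2\beta\la j_1,\chi\ra.
\]
We insert $r=\Delta\chi-\chi$.
From \eqref{id}, $\la r,\chi\ra=-\|\chi\|_H^2+2\beta^2\|\chi\|^2$.
On the wall $\pd_t\chi=0$ and $\nabla\chi=n\pd_n\chi$. Hence, with
\[
b:=\int_{\R\times\pd\Omega}w\,(u\cdot n)|\nabla\chi|^2\ge0,
\]
we have $\la\chi,D\chi\ra=\beta U\|\chi\|^2$ and
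\[
-\la\Delta\chi,D\chi\ra=\la\nabla\chi,D\nabla\chi\ra+2\beta\la\pd_1\chi,D\chi\ra-b
=\beta U\|\nabla\chi\|^2+2\beta\la\pd_1\chi,D\chi\ra-\frac b2.
\]
Substituting these identities into \eqref{e1} and dividing by $\beta$, we obtain
\begin{equation}\label{e2}
\cG+U\|\chi\|_H^2+\frac b{2\beta}
\le2\la\pd_1\chi,D\chi\ra-2\la j_1,\chi\ra+4\beta^2U\|\chi\|^2+\frac1\beta\la j,\nabla\psi_0\ra.
\end{equation}

\medskip\noindent{\it Step 3: the nonlocal term.}
By Lemma \ref{ell}(iii) with $-\beta$ in place of $\beta$, there is $\eta\in L^2(\R;\mathcal D_\beta)$ such that
\begin{equation}\label{adj}
(1-\Delta)(w\eta)=w\,\pd_1\chi.
\end{equation}
The same lemma and the trace theorem give $\int_{\R\times\pd\Omega}w|\nabla\eta|^2\lesssim\|\chi\|_H^2$.
Now $(1-\Delta)D\chi=\dv j$ by \eqref{cont}, and $D\chi=(u\cdot n)\pd_n\chi$ on the wall.
Multiplying \eqref{adj} by $D\chi$ and using Green's formula, we get
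\[
\la\pd_1\chi,D\chi\ra=-\la j,\nabla_w\eta\ra-\int_{\R\times\pd\Omega}w\,(u\cdot n)\,\pd_n\eta\,\pd_n\chi.
\]
Twice the last integral is bounded in modulus by $b/(2\beta)+C\beta\|\chi\|_H^2$.
Multiplying \eqref{adj} by $\eta$ instead, we find from \eqref{id} that
\[
(1-2\beta^2)\|\eta\|^2+\|\nabla_w\eta\|^2=-\la\chi e_1,\nabla_w\eta\ra.
\]
Consequently the field $W:=\chi e_1+\nabla_w\eta$ satisfies
\[
\|W\|^2=\|\chi\|^2-2(1-2\beta^2)\|\eta\|^2-\|\nabla_w\eta\|^2\le\|\chi\|^2.
\]

\medskip\noindent{\it Step 4: conclusion.}
By Step 3, inequality \eqref{e2} becomes
\[
\cG+U\|\chi\|_H^2\le-2\la j,W\ra+C\beta\|\chi\|_H^2+\beta^{-1}\la j,\nabla\psi_0\ra.
\]
From \eqref{flux} we have $2|\la j,W\ra|\le\sqrt{I_F}\,(\cG+U\|\chi\|^2)$.
Since $I_F<1$, we can fix $\beta$ so small that
\[
\tfrac12\bigl(1-\sqrt{I_F}\bigr)\bigl(\cG+U\|\chi\|_H^2\bigr)\le\beta^{-1}(U\cG)^{1/2}\|\nabla\psi_0\|.
\]
Hence $\|\chi\|_H\lesssim\|\psi_0\|_H\lesssim\|\cL_\theta\psi\|$, which proves the lemma.
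\end{proof}

\begin{proof}[Proof of Lemma \ref{L2} under {\rm(H2)}]
An integration by parts in $z$ turns \eqref{K} into $K\psi=-\dv\cP\nabla\psi$, where
\[
\cP W(t,x):=\int_0^\infty\!\!\int F(z)\,S_\tau W(t-\tau,x-S_\tau z)\,dz\,d\tau.
\]
Take $\beta^2=\frac12-\frac1{2\sqrt3}$ if $B=0$, and $\beta^2=\frac12$ otherwise.
We claim that, in the operator norm associated with $\|\cdot\|$,
\begin{equation}\label{disc}
\Bigl\|\frac{\kappa\beta^2}{I_F}\,\cP-\Bigl(\frac12-\beta^2\Bigr)\Bigr\|\le\frac12.
\end{equation}

Let $B\ne0$.
Jensen's inequality gives $e^{\beta(S_\tau z)_1}\le\tau^{-1}\int_0^\tau\exp\bigl(\beta\tau(e^{sA}z)_1\bigr)ds$.
By Minkowski's inequality and the invariance of $F$,
\[
\|\cP\|\le\int_0^\infty\!\!\int F\tau e^{\beta(S_\tau z)_1}dz\,d\tau
\le\int_0^\infty\!\!\int F\tau e^{-\beta\tau|z_1|}dz\,d\tau=\frac{I_F}{\beta^2}.
\]
This is \eqref{disc}.

Let $B=0$.
By \eqref{esc}, $e^{\beta x_1}\cP e^{-\beta x_1}$ acts by extension by zero, convolution on $\R\times\R^3$, and restriction to $\R\times\Omega$.
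The convolution has the symbol $\int F\,(\beta|z_1|+i(\xi_0+\xi\cdot z))^{-2}dz$.
Multiplied by $\beta^2/I_F$, this symbol is an average of numbers $(1+iy)^{-2}$, $y\in\R$, with respect to the probability density $F/(I_Fz_1^2)$.
With $p:=(1+y^2)^{-1}$ we compute
\[
\Bigl|\frac\kappa{(1+iy)^2}-\frac1{2\sqrt3}\Bigr|^2
=\kappa^2p^2-\frac{\kappa p(2p-1)}{\sqrt3}+\frac1{12}
=\frac14-\frac8{27}\Bigl(p-\frac34\Bigr)^2.
\]
Thus \eqref{disc} follows from Plancherel's theorem.

Set $E:=\la(1-\Delta)\psi,\psi\ra=\|\nabla\psi\|^2+(1-2\beta^2)\|\psi\|^2$.
From \eqref{id} and \eqref{disc},
\[
\frac{\kappa\beta^2}{I_F}\la\cP\nabla\psi,\nabla_w\psi\ra
\ge\Bigl(\frac12-\beta^2\Bigr)\bigl(\|\nabla\psi\|^2-2\beta^2\|\psi\|^2\bigr)-\frac12\|\nabla\psi\|^2=-\beta^2E.
\]
Since $\la K\psi,\psi\ra=\la\cP\nabla\psi,\nabla_w\psi\ra$, we obtain $\la\cL_\theta\psi,\psi\ra\ge(1-I_F/\kappa)E$.
Finally, $\la\pd_1\psi,\psi\ra=-\beta\|\psi\|^2$ gives $\beta\|\psi\|\le\|\nabla\psi\|$, so that $\|\psi\|_H^2\lesssim E$.
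\end{proof}

\subsection{$L^\infty$ estimate}

From here until Section \ref{sec6}, $\beta$ is the exponent of Lemma \ref{L2}.

\begin{proof}[Proof of Proposition \ref{lin}{\rm(i)}]
Denote the left and right hand sides of the desired inequality by $P(t_0)$ and $Q(t_0)$.
Both are finite, and both satisfy
\begin{equation}\label{slow}
P(t_0)\le e^{\zeta|t_0-t_1|}P(t_1),\qquad Q(t_0)\le e^{\zeta|t_0-t_1|}Q(t_1).
\end{equation}
Fix $x_0\in\Ob$ and put
\[
m(t,x):=\exp\Bigl(-2\zeta|t-t_0|-2\zeta\sqrt{1+|x-x_0|^2}\Bigr).
\]
Then $m\psi\in L^2(\R;\mathcal D_\beta)$ and, for $\zeta\le1$, $|\nabla m|+|\Delta m|\lesssim\zeta m$.
For $z\in\supp F$,
\[
\Bigl|1-\frac{m(t,x)}{m(t-\tau,x-S_\tau z)}\Bigr|\le C\zeta\tau e^{C\zeta\tau}.
\]
If $C\zeta\le\beta\nu/2$, Minkowski's inequality in \eqref{K} and \eqref{esc} therefore give
\[
\|\cL_\theta(m\psi)-m\cL_\theta\psi\|\lesssim\zeta\|m\psi\|_H.
\]
We apply Lemma \ref{L2} to $m\psi$ and fix $\zeta\le\beta\nu/2$ so small that this commutator is absorbed. The result is
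\begin{equation}\label{loc}
\|m\nabla\psi\|\lesssim\|m\psi\|_H\lesssim\|m\cL_\theta\psi\|\lesssim Q(t_0),
\end{equation}
uniformly in $(t_0,x_0)$.

Given $\ep>0$, choose a compact set $\Sigma\subset(0,\infty)$ on which $\det S_\tau\ne0$ and such that $\int_{(0,\infty)\setminus\Sigma}e^{-\beta\nu\tau/2}d\tau\le\ep$.
We estimate $e^{\beta x_{0,1}}K\psi(t_0,x_0)$ by \eqref{K}.
The times $\tau\notin\Sigma$ contribute at most $C\ep P(t_0)$.
For $\tau\in\Sigma$ we change the variable $z$ to $y=x_0-S_\tau z$.
The Jacobian is bounded from below, $y_1\ge x_{0,1}$, and $m(t_0-\tau,y)\ge c(\ep)>0$.
By Schwarz's inequality and \eqref{loc}, these times contribute at most $C(\ep)Q(t_0)$.
Taking the supremum over $x_0$ and using Lemma \ref{ell}(i), we arrive at
\[
|\psi(t_0)|_{3/2}\lesssim|\cL_\theta\psi(t_0)|_0+|K\psi(t_0)|_0\le C(\ep)Q(t_0)+C\ep P(t_0).
\]
Multiply this by $e^{-\zeta|t_0-t_1|}$ and take the supremum over $t_0\in J$.
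By \eqref{slow}, $P(t_1)\le C(\ep)Q(t_1)+C\ep P(t_1)$, and it remains to take $\ep$ small.
\end{proof}

\subsection{Completion of the linear theory}

\begin{proof}[Proof of Proposition \ref{lin}{\rm(ii)}]
By \eqref{Kb}, $K$ is bounded from $Y^{5/2}(J)$ to $Y^{1/2}(J)$.
Subtracting $\phi_b(t,x')e^{M(x')-x_1}$, we may thus assume $\phi_b=0$.
For $\psi\in Y^{5/2}_0(J)$, Lemma \ref{ell}(ii) and \eqref{Kb} give
\[
|\psi|_{5/2,J}\lesssim|\cL_\theta\psi|_{1/2,J}+|\psi|_{2,J}.
\]
We interpolate the last term between $|\psi|_{5/2,J}$ and $|\psi|_{3/2,J}$ and use part (i).
This yields $|\psi|_{5/2,J}\lesssim|\cL_\theta\psi|_{1/2,J}$, uniformly in $\theta$.
The operator $\cL_0:Y_0^{5/2}(J)\to Y^{1/2}(J)$ is bijective by Lemma \ref{ell}(ii); continuity of the solution in $t$ follows from local compactness and uniqueness.
By the method of continuity, $\cL_1$ is bijective as well.
\end{proof}

\section{Time-global solvability}\label{sec4}

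We solve \eqref{vp} on $J=\R$ and on $J=[0,\infty)$ simultaneously.
In the latter case we prescribe $f(0)=f_0$, where $0\le f_0\in C^1$ vanishes for $v\notin\cV_1$ and $|f_0-F|_1\le1$.
When $J=\R$, all terms involving initial values are to be omitted.

\begin{proposition}\label{glob}
Under the assumptions of Theorem \ref{th1}, if $\ep:=[\phi_b]+|f_0-F|_1$ is small enough, then \eqref{vp} has a solution $(f[\phi],\phi)$ on $J$ with
$|f[\phi]-F|_{1,J}+|\phi|_{5/2,J}\lesssim\ep$.
\end{proposition}

\subsection{Estimates along characteristics}

Put $\Lambda:=\int_0^\infty(1+\tau)e^{-\beta\nu\tau}d\tau$.
The two lemmas of this subsection hold for any $\beta\in(0,1)$ and do not use (H1) or (H2).
Their constants depend only on $M$, $\beta$, $d$, $\|F\|_{C^2}$, the volume of $\cV_4$ and an upper bound for $\Lambda$.

\begin{lemma}\label{vl}
There is $\delta_0>0$ with the following property.
Let $\phi\in Y^{5/2}(J)$ and $\delta:=\Lambda|\phi|_{2,J}\le\delta_0$.
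Then \eqref{vp1} has exactly one $C^1$ solution $f=f[\phi]$ which vanishes for $v\notin\cV_3$, tends to $F$ as in \eqref{vp4}, and takes the initial value $f_0$.
It is nonnegative, satisfies the absorbing condition in \eqref{vp3}, and
\begin{equation}\label{fb}
|f-F|_{1,J}\lesssim\delta+|f_0-F|_1.
\end{equation}
If $J=\R$, it vanishes for $v\notin\cV_1$.
\end{lemma}

\begin{proof}
Extend $\phi(t,\cdot)$ across the wall by a $C^2$ reflection; the extension will not affect $f$.
For $t\in J$ and $(x,v)\in\Ob\times\cV_3$, consider the backward characteristic
\[
\frac{dX}{d\tau}=-V,\qquad\frac{dV}{d\tau}=-AV-\nabla\phi(t-\tau,X),\qquad(X,V)(0)=(x,v),
\]
up to the time $T$, where $T:=\infty$ if $J=\R$ and $T:=t$ otherwise.
As long as $V\in\cV_4$, \eqref{esc} applies, and Duhamel's formula gives
\begin{equation}\label{dev}
|V-V^0|\lesssim\delta,\qquad|X-X^0|\lesssim\delta\tau.
\end{equation}
For small $\delta_0$ we have $|V-V^0|\le d/2$.
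Hence $V$ never leaves $\cV_4$, and \eqref{esc} and \eqref{dev} hold up to time $T$.

Let $N(\tau):=1+\sup_{[0,\tau]}|\nabla_{x,v}V|$.
Then $|\nabla_{x,v}X|\lesssim(1+\tau)N$, and
\[
N(\tau)\lesssim1+|\phi|_{2,J}\int_0^\tau(1+s)e^{-\beta\nu s}N(s)\,ds.
\]
By Gronwall's inequality,
\begin{equation}\label{var}
|\nabla_{x,v}V|\lesssim1,\qquad|\nabla_{x,v}X|\lesssim1+\tau.
\end{equation}

A solution is constant along characteristics.
It must therefore equal $f_0(X(t),V(t))$ if $J=[0,\infty)$, and $\lim_{\tau\to\infty}F(V(\tau))$ if $J=\R$.
Since $\frac d{d\tau}F(V)=-\nabla\phi\cdot\nabla F(V)$, both expressions can be written as
\begin{equation}\label{rep}
f(t,x,v)=F(v)+(f_0-F)(X(t),V(t))-\int_0^T\nabla\phi(t-\tau,X)\cdot\nabla F(V)\,d\tau.
\end{equation}
Conversely, define $f$ by \eqref{rep}.
It is nonnegative.
By \eqref{dev} it vanishes for $v\notin\cV_2$, and for $v\notin\cV_1$ if $J=\R$.
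We extend it by zero outside $\cV_3$, and the absorbing condition follows from \eqref{nu}.
By \eqref{esc} and \eqref{var}, we may differentiate \eqref{rep} in $(x,v)$.
This shows that $\nabla_{x,v}f$ is continuous and gives \eqref{fb}.
As $f$ is constant along characteristics, it is also $C^1$ in $t$ and solves \eqref{vp1}.
\end{proof}

\begin{lemma}\label{df}
Let $(f,\phi)$ and $(\tilde f,\tilde\phi)$ be two pairs as in Lemma \ref{vl}, possibly with different initial values.
Put $h:=f-\tilde f$, $\psi:=\phi-\tilde\phi$ and $\sigma:=\Lambda|\phi|_{2,J}+|\tilde f-F|_{1,J}$. Then
\begin{align}
|h(t)|_0+|(\rho-\tilde\rho)(t)|_0&\lesssim e^{-\beta\nu t}|h(0)|_0+\int_0^Te^{-\beta\nu\tau}|\psi(t-\tau)|_1\,d\tau,\label{d1}\\
|(\rho-\tilde\rho-K\psi)(t)|_0&\lesssim e^{-\beta\nu t}|h(0)|_0+\sigma^{1/2}\int_0^T(1+\tau)e^{-\beta\nu\tau}|\psi(t-\tau)|_{3/2}\,d\tau.\label{d2}
\end{align}
\end{lemma}

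\begin{proof}
The function $h$ solves \eqref{vp1} with the right hand side $-\nabla\psi\cdot\nabla_v\tilde f$.
Along the characteristics of $\phi$ we obtain, for $v\in\cV_3$,
\[
h(t,x,v)=h(0,X(t),V(t))-\int_0^T\nabla\psi(t-\tau,X)\cdot\nabla_v\tilde f(t-\tau,X,V)\,d\tau.
\]
Together with \eqref{esc} and \eqref{fb}, this gives \eqref{d1}.
For \eqref{d2} we compare the integrand with that of \eqref{K}.
By \eqref{esc} and \eqref{dev},
\begin{align*}
|\nabla_v\tilde f(t-\tau,X,V)-\nabla F(V^0)|&\lesssim\sigma,\\
|\nabla\psi(t-\tau,X)-\nabla\psi(t-\tau,X^0)|&\lesssim(\sigma\tau)^{1/2}e^{-\beta(x_1+\nu\tau)}|\psi(t-\tau)|_{3/2}.
\end{align*}
Since $\sigma\lesssim1$, integration over $\tau$ and $v\in\cV_3$ yields \eqref{d2}.
\end{proof}

\subsection{Nonlinear estimates}

\begin{proof}[Proof of Proposition \ref{glob}]
Let $\ep\le r\ll1$, and consider the set
\[
\mathcal S_r:=\{\phi\in Y^{5/2}(J):|\phi|_{5/2,J}\le r\}.
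\]
It is complete for the distance $|\phi-\tilde\phi|_{3/2,J}$.
For $\phi\in\mathcal S_r$, estimate \eqref{d2} with $(\tilde f,\tilde\phi)=(F,0)$ gives $|\cN(\phi)|_{0,J}\lesssim\ep+r^{3/2}$.
Estimates \eqref{Kb} and \eqref{fb} give $|\cN(\phi)|_{1,J}\lesssim r$.
By interpolation,
\[
|\cN(\phi)|_{1/2,J}\lesssim(\ep r)^{1/2}+r^{5/4}.
\]
Let $\Phi(\phi)$ be the solution of $\cL\Phi=\cN(\phi)$, $\Phi|_{\pd\Omega}=\phi_b$, given by Proposition \ref{lin}(ii). Then
\[
|\Phi(\phi)|_{5/2,J}\le C\bigl(\ep+(\ep r)^{1/2}+r^{5/4}\bigr)\le r
\]
if $r=C_1\ep$, with $C_1$ large and then $\ep$ small.

For $\phi,\tilde\phi\in\mathcal S_r$ we have $\sigma\lesssim r$ in Lemma \ref{df}.
Proposition \ref{lin}(i) and \eqref{d2} therefore give
\begin{equation}\label{con}
|\Phi(\phi)-\Phi(\tilde\phi)|_{3/2,J}\lesssim|\cN(\phi)-\cN(\tilde\phi)|_{0,J}\lesssim r^{1/2}|\phi-\tilde\phi|_{3/2,J}.
\end{equation}
Thus $\Phi$ has a fixed point in $\mathcal S_r$.
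It solves \eqref{red}, and the bound for $f[\phi]$ follows from \eqref{fb}.
\end{proof}

\section{Stationary solutions and their stability}\label{sec5}

\subsection{Time-periodic and stationary solutions}

\begin{proof}[Proof of Theorem \ref{th1} and Corollary \ref{cor}]
Existence follows from Proposition \ref{glob} with $J=\R$ and Lemma \ref{vl}.
Consider any entire solution in the stated class.
For small $\ep_0$, Lemma \ref{vl} shows that $f=f[\phi]$, so $\phi$ is a fixed point of $\Phi$.
Estimate \eqref{con} with $r=C_0\ep_0$ gives $\phi=\phi^*$.

Suppose that $\phi_b(\cdot+s)=\phi_b$.
Then $(f^*,\phi^*)(\cdot+s)$ is an entire solution in the same class, and hence equals $(f^*,\phi^*)$.
This proves periodicity, and stationarity if $s$ is arbitrary.
\end{proof}

\subsection{Stability}

No smallness is needed for the uniqueness in the initial value problem.

\begin{lemma}\label{uq}
Let $(f,\phi)$ and $(\tilde f,\tilde\phi)$ be solutions of \eqref{vp} on $[0,\infty)$ with the same data.
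If $\nabla_v\tilde f$ is bounded, they coincide.
\end{lemma}

\begin{proof}
We work on a bounded time interval, with $h=f-\tilde f$ and $\psi=\phi-\tilde\phi$.
A backward characteristic of $\phi$ which starts in $\Omega$ either reaches $t=0$ or first meets the wall with $v\cdot n\le0$.
In both cases $h=0$ there, by \eqref{vp3} and continuity.
Hence $\|h(t)\|_{L^\infty}\lesssim\int_0^t\|\nabla\psi(s)\|_{L^\infty}ds$.
Moreover $-\Delta\psi+a\psi=-\int h\,dv$, where $a:=\int_0^1e^{-\tilde\phi-s\psi}ds$ lies between two positive constants.
Lemma \ref{ell}(i) with $\beta=0$ gives $\|\nabla\psi\|_{L^\infty}\lesssim\|h\|_{L^\infty}$, and Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{bd}, $|f_0-F|_1\lesssim\ep_1$.
Proposition \ref{glob} with $J=[0,\infty)$ gives a solution $(f,\phi)$, and it is unique by Lemma \ref{uq}.
We apply Lemma \ref{df} to this solution and to the restriction of $(f^*,\phi^*)$ to $t\ge0$, for which $\sigma\lesssim\ep_1$.
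The difference $\psi=\phi-\phi^*$ belongs to $Y^{5/2}_0(J)$ and satisfies
\[
\cL\psi=(e^{-\phi}-e^{-\phi^*}+\psi)-(\rho-\rho^*-K\psi).
\]
Let $P(t_0):=\sup_{t\ge0}e^{-\zeta|t-t_0|}|\psi(t)|_{3/2}$, which is finite.
Since $\zeta\le\beta\nu/2$, estimate \eqref{d2} implies
\[
e^{-\zeta|t-t_0|}|\cL\psi(t)|_0\lesssim e^{-\zeta t_0}|h(0)|_0+\ep_1^{1/2}P(t_0)\qquad\text{for all $t,t_0\ge0$}.
\]
For small $\ep_1$, Proposition \ref{lin}(i) then gives $P(t_0)\lesssim e^{-\zeta t_0}|h(0)|_0$.
This is the bound for $\phi-\phi^*$ in \eqref{decay}.
Inserting it into \eqref{d1}, we obtain the bound for $f-f^*$.
\end{proof}

\section{Large wall potentials}\label{sec6}

In this section we fix $R\ge1$ and $\beta^2:=e^{-R}/2$.
The constants may depend on $R$, but not on $\lambda$.
We first solve the Poisson equation without linearizing it.

\begin{lemma}\label{pb}
There are $\eta_0,R_1>0$ with the following property.
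Let $[\phi_b]\le R$, and let $\rho$ be continuous with $|\rho-1|_{1,J}\le\eta_0$.
Then the problem $\Delta\phi=\rho-e^{-\phi}$, $\phi|_{\pd\Omega}=\phi_b$ has exactly one bounded solution.
It lies in $Y^{5/2}(J)$, and $|\phi|_{5/2,J}\le R_1$.
For two such densities,
\begin{equation}\label{lip}
|(\phi-\tilde\phi)(t)|_{3/2}\lesssim|(\rho-\tilde\rho)(t)|_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta_0$ so that $1/2\le\rho\le3/2$.
The constants $R$ and $-R$ are then a supersolution and a subsolution.
Monotone iteration with the operator $-\Delta+e^R$, based on Lemma \ref{ell} with $\beta=0$, gives a solution with $|\phi|\le R$.
It is the only bounded one by the maximum principle.

This solution satisfies $-\Delta\phi+a\phi=1-\rho$ with $a=\int_0^1e^{-s\phi}ds\in[e^{-R},e^R]$.
Lemma \ref{ell}(i) bounds $|\phi|_{3/2}$, and hence $\|a\|_{C^{1/2}}$.
Lemma \ref{ell}(ii) then bounds $|\phi|_{5/2}$.
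Continuity in $t$ follows from local compactness and uniqueness.
Finally, \eqref{lip} is Lemma \ref{ell}(i) applied to $\phi-\tilde\phi$, with the coefficient used in Lemma \ref{uq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For large $\lambda$, the end state $F$ satisfies \eqref{end}, and \eqref{nu} holds with $d=1$ and $\nu=c\lambda$ for some $c>0$.
Thus $\Lambda\to0$ as $\lambda\to\infty$, while the constants in Lemmas \ref{vl} and \ref{df} stay bounded.
Put $C_0:=R_1$.

If $\lambda$ is large and $|f_0-F|_1$ is small, Lemma \ref{vl} applies to every $\phi\in\mathcal S_{R_1}$ and gives $|\rho[\phi]-1|_{1,J}\le\eta_0$.
Let $\Psi(\phi)\in\mathcal S_{R_1}$ be the potential which Lemma \ref{pb} associates with $\rho[\phi]$.
By \eqref{d1} and \eqref{lip},
\[
|\Psi(\phi)-\Psi(\tilde\phi)|_{3/2,J}\lesssim\Lambda|\phi-\tilde\phi|_{3/2,J}.
\]
For large $\lambda$, the map $\Psi$ therefore has a unique fixed point.
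With $J=\R$ this proves the existence and uniqueness of $(f^*,\phi^*)$, and Corollary \ref{cor} follows as before.

By \eqref{fb}, $|f^*(0)-F|_1\lesssim\Lambda R_1$.
Hence, for small $\ep_1$ and large $\lambda$, the construction also applies on $J=[0,\infty)$ with the datum $f_0$.
The resulting solution is unique by Lemma \ref{uq}.
By \eqref{d1} and \eqref{lip}, the difference $\psi=\phi-\phi^*$ satisfies
\[
|\psi(t)|_{3/2}\le Ce^{-\beta\nu t}|h(0)|_0+C\int_0^te^{-\beta\nu\tau}|\psi(t-\tau)|_{3/2}\,d\tau.
\]
If $\beta\nu\ge2C+1$, this yields $e^t|\psi(t)|_{3/2}\le2C|h(0)|_0$.
One more application of \eqref{d1} gives \eqref{decay} with $\zeta=1$.
\end{proof}

\appendix
\section{Elliptic estimates}

We record weighted forms of the standard estimates for the problem
\begin{equation}\label{ep}
-\Delta\psi+a\psi=h\quad\text{in $\Omega$},\qquad\psi(M(x'),x')=\psi_b(x').
\end{equation}

\begin{lemma}\label{ell}
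In {\rm(i)} and {\rm(ii)}, let $0<a_0\le a(x)\le a_1$, $0\le\beta<1$ and $\beta^2<a_0$.
\begin{enumerate}
\item[{\rm(i)}] Every bounded solution $\psi\in C^2(\Ob)$ of \eqref{ep} satisfies $|\psi|_{3/2}\lesssim|h|_0+\|\psi_b\|_{C^{5/2}}$.
\item[{\rm(ii)}] If $\|a\|_{C^{1/2}}$, $|h|_{1/2}$ and $\|\psi_b\|_{C^{5/2}}$ are finite, then \eqref{ep} has exactly one bounded solution, and $|\psi|_{5/2}\lesssim|h|_{1/2}+\|\psi_b\|_{C^{5/2}}$.
Here the constant also depends on $\|a\|_{C^{1/2}}$.
\item[{\rm(iii)}] For $|\beta|\le3/4$, the operator $1-\Delta$ is an isomorphism from $\mathcal D_\beta$ onto $L^2_\beta$, and the norm of its inverse is bounded independently of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $\psi_b(x')e^{M(x')-x_1}$, we may assume $\psi_b=0$.
The function $|x|^2+6/a_0$ is a supersolution which tends to infinity.
Hence the maximum principle holds for bounded functions on $\Omega$.
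Since $(-\Delta+a)e^{-\beta x_1}\ge(a_0-\beta^2)e^{-\beta x_1}$, it gives $|\psi|_0\le(a_0-\beta^2)^{-1}|h|_0$.

We now use the local $W^{2,6}$ and Schauder estimates \cite[Chapters 6 and 9]{GT} on balls of a fixed radius.
Their constants are uniform because $M$ is bounded in $C^3$, and the weight varies by a bounded factor on each ball.
As $W^{2,6}\subset C^{3/2}$, we obtain the estimates in (i) and (ii).
Existence in (ii) follows by exhausting $\Omega$ with bounded domains and using the same barrier and local estimates.

For (iii), conjugation by $e^{\beta x_1}$ turns $1-\Delta$ into $-\Delta+2\beta\pd_1+1-\beta^2$, which is uniformly coercive on $H^1_0(\Omega)$.
The claim follows from the Lax--Milgram theorem and the local $H^2$ estimates \cite[Chapter 8]{GT}, summed over a uniformly locally finite covering.
\end{proof}

\end{document}
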